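# Noncommutative Harmonic Oscillator above a Mirror: the Levels of the Gravitational Well Determine the Parameters

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the harmonic oscillator in a gravitational quantum well on noncommutative phase space, keeping the mirror and making no expansion in the parameters $\theta$ and $\eta$. In any dimension, the transition energies determine the system up to a linear canonical transformation, even if finitely many levels are discarded. On compact parameter sets finitely many levels suffice, with Lipschitz stability. In the plane the spectrum carries three effective Planck constants, which coincide only when $\eta=-mk\theta$. For known mass $m$ and spring constant $k$, the spectrum fixes $(\theta,\eta)$ up to a common sign. The mirror also breaks the known spectral equivalence between noncommuting positions and a magnetic field.

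## Introduction

In planar noncommutative (NC) quantum mechanics the observables obey

$$[x,y]=i\theta,\qquad [p_x,p_y]=i\eta,\qquad [x,p_x]=[y,p_y]=i\hbar, \tag{1}$$

and the other commutators vanish. We ask whether $\theta$ and $\eta$ can be read from the levels of a simple harmonic oscillator (SHO) in a gravitational well,

$$H=\frac{p_x^2+p_y^2}{2m}+\frac k2(x^2+y^2)+mgx,\qquad x>0,\qquad k=m\omega^2 . \tag{2}$$

Zekavat [1], following Bertolami et al. [2], rewrote this Hamiltonian in commuting variables. From its kinetic term he proposed one effective Planck constant,

$$\hbar_{\rm eff}\approx\hbar\Big(1+\frac{mk\theta^2}{8\hbar^2}-\frac{\theta\eta}{4\hbar^2}\Big). \tag{3}$$

That calculation does not impose the mirror.

Two limits of (2) are understood, and in neither do the levels identify $\theta$. Without the spring, $\theta$ drops out [2,3]. Without the mirror, gravity only shifts all levels by a constant, and Nair and Polychronakos [4] solved the model exactly. For $\theta\eta<\hbar^2$ its frequencies are those of a commutative oscillator in a magnetic field.

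With both spring and mirror, the normal modes are in general coupled by the boundary condition. We nevertheless solve the inverse spectral problem, for (2) and for every positive quadratic Hamiltonian with gravity and a mirror. To our knowledge this has not been done before.

Section I gives a normal form and its invariants. Section II derives an exact formula for the partition function. Section III recovers the invariants from it. The theorems are in section IV, and section V discusses related work and limitations.

## I. Noncommutative quantum mechanics with a mirror

Let $z=(z_1,\dots,z_{2d})$ generate an irreducible Weyl representation of $[z_j,z_l]=iJ_{jl}$, with $J$ real, antisymmetric and invertible. For (1), invertibility means $\theta\eta\ne\hbar^2$, which we assume throughout. A *system* is a Hamiltonian

$$H=\tfrac12z^TKz+fx,\qquad x=\ell\cdot z>0, \tag{4}$$

with $K$ real symmetric positive definite, $\ell\neq0$ and $f$ real. In (2), $f=mg$.

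The mirror is defined by the height operator itself: we restrict the quadratic form of $H$ to the spectral subspace $x>0$. This definition involves no choice of commuting variables. Walls defined by projections were used for the NC circular well in [5].

We use Williamson's diagonalization [6]. Put $\zeta=K^{1/2}z$, whose commutator matrix is $\mathcal J=K^{1/2}JK^{1/2}$. Then $x=|K^{-1/2}\ell|\,e\cdot\zeta$ for a unit vector $e$.

An orthogonal change of $\zeta$ splits $\mathcal J$ into blocks with $[\zeta_{2r-1},\zeta_{2r}]=i\Omega_r$, where the $\Omega_r>0$ are energies. A rotation inside each block makes $e_{2r}=0$. Set $Q_r=\zeta_{2r-1}$, $P_r=\zeta_{2r}/\Omega_r$ and $u_r=e_{2r-1}$. By the Stone–von Neumann theorem we may take $P=-i\nabla_Q$. Hence

$$H=\tfrac12P^TGP+\tfrac12|Q|^2+\alpha\,u\cdot Q\quad\text{on }\{u\cdot Q>0\}\subset\mathbb R^d, \tag{5}$$

with the Dirichlet condition. Here $G=\mathrm{diag}(\Omega_r^2)$, $|u|=1$ and $\alpha=f|K^{-1/2}\ell|$.

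The wall raises the levels of the unrestricted oscillator. So the spectrum $E_0\le E_1\le\dots$, listed with multiplicity, is discrete and grows at least like $n^{1/d}$.

Define

$$\Pi=\sqrt{\det G}=|\mathrm{Pf}\,\mathcal J|,\qquad \sigma_j=\mathrm{tr}\,G^j=\tfrac12\mathrm{tr}(-\mathcal J^2)^j,\qquad \mu_j=u^TG^ju=|\mathcal J^je|^2, \tag{6}$$

and collect $2d$ numbers in the vector

$$\mathbf I=(\alpha,\ \Pi^2,\ \sigma_1,\dots,\sigma_{d-1},\ \mu_1,\dots,\mu_{d-1}). \tag{7}$$

By Newton's identities, $\mathbf I$ fixes the characteristic polynomial of $G$. By Cayley–Hamilton, every $\sigma_j$ and $\mu_j$ is then a polynomial in $\mathbf I$. The $\mu_j$ fix the length of the projection of $u$ on each eigenspace of $G$.

Two systems therefore have the same $\mathbf I$ exactly when their normal forms (5), walls included, differ by an orthogonal change of $Q$. We call such systems *equivalent*. They have the same spectrum.

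## II. SHO and its partition function in the well

Spectroscopy does not fix the zero of energy, so we allow an unknown constant $c$ and write

$$Z(t)=\sum_ne^{-t(E_n+c)}.$$

Put $Y=Q+\alpha u$. Then (5) is a centred oscillator, minus $\alpha^2/2$, on the region $u\cdot Y>\alpha$. Without the wall, the centred oscillator has partition function $1/(\Pi t^dS(t))$, where

$$S(t)=\prod_r\frac{\sinh(\Omega_rt/2)}{\Omega_rt/2},\qquad \log S(t)=\sum_{j\ge1}b_j\sigma_jt^{2j},\qquad b_j=\frac{B_{2j}}{2j\,(2j)!}\neq0 . \tag{8}$$

The $B_{2j}$ are the Bernoulli numbers.

By the Feynman–Kac formula [7], the wall multiplies this partition function by the probability that a random loop of period $t$ stays in $u\cdot Y>\alpha$. The loop is centred Gaussian with action $\frac12\int_0^t(\dot Y^TG^{-1}\dot Y+|Y|^2)$. Its orthonormal Fourier coefficients are therefore independent, with covariances $(1+(2\pi n/t)^2G^{-1})^{-1}$.

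Let $\xi_0,\xi_n,\xi_n'$ be independent standard normal variables. For $0\le s\le1$ we obtain

$$u\cdot Y(ts)=\frac{\xi_0}{\sqrt t}+\sqrt{t\mu_1}\sum_{n\ge1}\sqrt{v_n}\,W_n(s),\qquad W_n(s)=\frac{\sqrt2}{2\pi n}(\xi_n\cos2\pi ns+\xi_n'\sin2\pi ns), \tag{9}$$

where, for small $t$,

$$v_n=\frac1{\mu_1}u^TG\Big(1+\frac{t^2G}{(2\pi n)^2}\Big)^{-1}u=\sum_{j\ge0}\frac{\mu_{j+1}}{\mu_1}\Big(\frac{-t^2}{(2\pi n)^2}\Big)^j. \tag{10}$$

The sum $W=\sum_nW_n$ has the law of a Brownian bridge minus its time average. Put

$$A=\max_s\,(-W(s))\ge0,\qquad \chi_n=\tfrac12(\xi_n^2+\xi_n'^2).$$

The variable $A$ has the Airy distribution, that of the area under a standard Brownian excursion [8]. It has a Gaussian tail, and $\mathbb EA^2=5/12$.

Since $\sum_n|v_n-1|<\infty$, giving the pairs $(\xi_n,\xi_n')$ the variances $v_n$ is a change of measure with density

$$D=\prod_{n\ge1}v_n^{-1}\exp\big[(1-v_n^{-1})\chi_n\big]. \tag{11}$$

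After this change of measure, the loop avoids the wall exactly when $\xi_0>\alpha\sqrt t+t\sqrt{\mu_1}A$. Let $\Phi$ be the standard normal distribution function. Integrating over $\xi_0$ gives the exact formula

$$Z(t)=\frac{e^{(\alpha^2/2-c)t}}{\Pi\,t^dS(t)}\;\mathbb E\Big[D\;\Phi\big(-\alpha\sqrt t-t\sqrt{\mu_1}\,A\big)\Big]. \tag{12}$$

**Lemma 1.** Put $t=\tau^2$. Near $\tau=0$ and near any value of $(\mathbf I,c)$ attained by a system, $t^dZ$ extends to a holomorphic function of $(\tau,\mathbf I,c)$. Its Taylor series can be computed under the expectation in (12).

*Proof.* For complex $\mathbf I$ near the given value, the Cayley–Hamilton recursion gives $|\mu_j|,|\sigma_j|\le C^{j+1}$. So the series (8) and (10) converge for small $|t|$, and $|v_n-1|\le C|t|^2/n^2$.

The function $\Phi$ is entire, with $|\Phi(w)|\le Ce^{|w|^2}$. The integrand in (12) is thus almost surely holomorphic. For $|t|\le\varepsilon$ it is bounded by

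$$C\exp\Big[C\varepsilon^2\Big(A^2+\sum_n\chi_n/n^2\Big)\Big].$$

The $\chi_n$ are independent standard exponential variables, and $A$ has a Gaussian tail. By Cauchy–Schwarz this bound is integrable for small $\varepsilon$. ∎

## III. Noncommutative space and momentum: the general case

The leading term of (12) is $1/(2\Pi t^d)$. We will show that all the remaining information lies in the half-integer powers of $t$. Call their sum $Z_{\rm odd}$; it is the part of $Z$ that is odd in $\tau$.

The density $D$ is a series in $t^2$, and $\Phi-\frac12$ is odd. When we expand $\Phi$ in powers of $t\sqrt{\mu_1}A$, only the even powers therefore contribute to $Z_{\rm odd}$. If $\alpha=0$, then $Z_{\rm odd}=0$. Otherwise, order by order in $t$,

$$Z_{\rm odd}=-\frac{e^{(\alpha^2/2-c)t}}{\Pi t^dS(t)}\Big(\Phi(\alpha\tau)-\tfrac12\Big)\Big[1+\sum_{l\ge1}M_l\,q_l\Big], \tag{13}$$

where

$$M_l=\mu_1^l\,\mathbb E[DA^{2l}],\qquad q_l=\frac{t^{2l}}{(2l)!}\,\frac{\Phi^{(2l)}(\alpha\tau)}{\Phi(\alpha\tau)-\frac12}.$$

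Each $q_l=O(t^{2l})$ is a series in $t$ whose coefficients depend only on $\alpha$. In particular

$$q_1=-\frac{t^2}2+\frac{\alpha^2t^3}6+O(t^4). \tag{14}$$

Define coefficients $L_n$ by

$$Z_{\rm odd}=-\frac{\alpha}{\sqrt{2\pi}\,\Pi}\;t^{1/2-d}\exp\sum_{n\ge1}L_nt^n. \tag{15}$$

**Lemma 2.** We have $L_1=\alpha^2/3-c$. There are universal constants $\beta_j>0$ such that, for all $j\ge1$,

$$\begin{aligned}L_{2j+1}&=(-1)^{j-1}\frac{\alpha^2\beta_j}{6}\,\mu_j+U_j(\alpha,\mu_1,\dots,\mu_{j-1}),\\ L_{2j}&=-b_j\sigma_j+V_j(\alpha,\mu_1,\dots,\mu_j).\end{aligned} \tag{16}$$

The functions $U_j,V_j$ are universal polynomials in their arguments and, when $\mu_1$ is an argument, in $1/\mu_1$.

*Proof.* By (10) and (11), the coefficient of $t^{2j-2}$ in $M_l$ involves only $\mu_1,\dots,\mu_j$. Also $\partial\log D/\partial v_n=\chi_n-1$ at $v_n=1$. So the coefficient of $t^{2j-2}$ in $M_1$ is $(-1)^{j-1}\beta_j\mu_j$ plus terms in $\mu_1,\dots,\mu_{j-1}$. Here

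$$\beta_1=\mathbb EA^2,\qquad \beta_j=\sum_{n\ge1}\frac{\mathrm{Cov}(A^2,\chi_n)}{(2\pi n)^{2j-2}}\quad(j\ge2). \tag{17}$$

The covariances are bounded, so these series converge.

We next show that each covariance is positive. Write $(\xi_n,\xi_n')=\rho(\cos\phi,\sin\phi)$. Let $w(\rho)$ be the average of $A^2$ over $\phi$ and all the other modes.

Since $A$ is a nonnegative maximum of linear functions of the modes, $A^2$ is convex. Thus $w$ is convex and even on $\mathbb R$, and hence nondecreasing for $\rho\ge0$. Jensen's inequality in the other modes gives $w(\rho)\ge2\rho^2/(2\pi n)^2$, so $w$ is not constant. With $\rho'$ an independent copy of $\rho$,

$$\mathrm{Cov}(A^2,\chi_n)=\tfrac14\,\mathbb E\big[(w(\rho)-w(\rho'))(\rho^2-\rho'^2)\big]>0 .$$

Finally, take the logarithm of the bracket in (13), which is $1+O(t^2)$. Through order $t^{2j+1}$ it contains no moment higher than $\mu_j$. The terms with $l\ge2$, and the nonlinear terms of the logarithm, contain $\mu_j$ only from order $t^{2j+2}$ on. By (14), the whole contribution of $\mu_j$ through order $t^{2j+1}$ is

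$$(-1)^{j-1}\beta_j\mu_j\Big(-\frac{t^{2j}}2+\frac{\alpha^2t^{2j+1}}6\Big).$$

The factor $1/S$ contributes $-b_j\sigma_j$ to $L_{2j}$ and nothing at odd orders. The other factors depend only on $\alpha$ and $c$, and

$$\log\frac{\sqrt{2\pi}\,(\Phi(\alpha\tau)-\frac12)}{\alpha\tau}=-\frac{\alpha^2t}6+\frac{\alpha^4t^2}{90}-\frac{\alpha^6t^3}{2835}+\dots$$

This gives $L_1$ and (16). ∎

The first cases of (16) are

$$L_2=\frac{\alpha^4}{90}-\frac{\sigma_1+5\mu_1}{24},\qquad L_3=-\frac{\alpha^6}{2835}+\frac{5\alpha^2\mu_1}{72}. \tag{18}$$

As a check, take $d=1$ and $c=0$, so that $\sigma_1=\mu_1=\Omega^2$. To first order in $\alpha$, Mehler's kernel and the method of images give $Z_{\rm odd}=-\alpha t\sqrt{\Omega/2\pi}\,(\sinh\Omega t)^{-3/2}$. This reproduces the prefactor in (15) and gives $L_2\to-\Omega^2/4$ as $\alpha\to0$, in agreement with (18).

For $\alpha\ne0$ we can now reconstruct the system:

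1. The leading term of $Z$ gives $d$ and $\Pi$.
2. The leading term of $Z_{\rm odd}$ gives $\alpha$, and then $L_1$ gives $c$.
3. For $j=1,\dots,d-1$ in turn, $L_{2j+1}$ gives $\mu_j$, and then $L_{2j}$ gives $\sigma_j$.

Each step is smooth. So the map

$$(\mathbf I,c)\longmapsto(1/\Pi,\ \alpha/\Pi,\ L_1,\dots,L_{2d-1}) \tag{19}$$

is injective and has an invertible Jacobian. It uses $2d+1$ coefficients for $2d+1$ unknowns.

To pass to finitely many levels we need one more estimate. The invariants $\mathbf I$ are singular coordinates at symmetric configurations, including the commutative point, so the usual perturbation bounds on single levels are not enough. Write $\kappa=(\alpha,c,G,u)$, where $G$ is now any positive definite symmetric matrix. Let $H_\kappa$ be (5) plus $c$.

**Lemma 3.** For each compact set of parameters $\kappa$ there is a continuous seminorm $\|\cdot\|$ on Schwartz space such that, on that set,

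$$|\mathrm{Tr}\,\varphi(H_\kappa)-\mathrm{Tr}\,\varphi(H_{\kappa'})|\le\|\varphi\|\;|(\mathbf I,c)-(\mathbf I',c')|. \tag{20}$$

*Proof.* Extend $T_\varphi(\kappa)=\mathrm{Tr}\,\varphi(H_\kappa)$ to all $u\ne0$ by using $u/|u|$. We first show that $\varphi\mapsto T_\varphi$ is continuous from Schwartz space to $C^\infty$.

Near a given $\kappa_0$, rotate $u/|u|$ smoothly to the first axis. The quadratic forms then have a common domain and smooth coefficients. Choose $\lambda$ with $H_*=H_{\kappa_0}+\lambda\ge2$. Near $\kappa_0$,

$$R_\kappa=(H_\kappa+\lambda)^{-1}=H_*^{-1/2}X_\kappa H_*^{-1/2},\qquad 0\le R_\kappa\le1,$$

where $X_\kappa$ is bounded and smooth in operator norm. The growth of the levels puts $H_*^{-1/2}$ in the Schatten class of order $2d+2$. By Hölder's inequality, $R_\kappa^{d+1}$ is smooth in trace norm.

Write $\varphi(H_\kappa)=R_\kappa^{d+1}\psi(R_\kappa)$. Here $\psi(\rho)=\rho^{-d-1}\varphi(1/\rho-\lambda)$ for $\rho>0$, with a fixed smooth cutoff beyond $\rho=1$, and $\psi(\rho)=0$ for $\rho\le0$. This function is smooth, compactly supported and depends continuously on $\varphi$.

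We have $\psi(R_\kappa)=\int\hat\psi(s)e^{isR_\kappa}ds$. Duhamel's formula bounds the $j$-th parameter derivatives of $e^{isR_\kappa}$ by $C_j(1+|s|)^j$. This proves the asserted continuity.

Next, $T_\varphi$ is invariant under the action of $O(d)$ on $(G,u)$. Multiply it by a fixed invariant cutoff that is compactly supported in $\{G>0,\ u\ne0\}$ and equals one on the given compact set.

By the first fundamental theorem for $O(d)$ [9], the invariant polynomials in $\kappa$ are generated by $\alpha$, $c$, the $\mathrm{tr}\,G^j$ and the $u^TG^ju$. Cayley–Hamilton and Newton's identities reduce this list to the components of $(\mathbf I,c,|u|^2)$.

Schwarz's theorem [10] states that, for an orthogonal action of a compact Lie group, every smooth invariant function is a smooth function of the generating invariant polynomials. So $F\mapsto F(\mathbf I,c,|u|^2)$ is a continuous linear surjection between Fréchet spaces. By the open mapping theorem, the cut-off $T_\varphi$ has a preimage $F$ whose gradient on any fixed ball is bounded by a continuous seminorm of $\varphi$. The mean value theorem with $|u|=1$ gives (20). ∎

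## IV. Results

**Theorem 1 (the levels determine the system).** Consider two systems (4), of any dimensions, at least one with $f\ne0$. Suppose that their spectra agree, with multiplicity, after finitely many levels are deleted from each and a constant is added to one. Then the dimensions are equal, the constant is zero and the systems are equivalent.

*Proof.* With the constant included, the two partition functions differ by a finite sum of exponentials. This sum is entire in $t$, so it has no pole and no half-integer powers. The two systems therefore have the same leading term and the same $Z_{\rm odd}$. In particular both have $\alpha\ne0$. The reconstruction in section III gives the same $d$, $\mathbf I$ and $c$. ∎

Write $\Delta_n=E_n-E_0$ for the transition energies.

**Theorem 2 (finitely many levels suffice).** Fix $d$ and a compact set of triples $(\alpha,G,u)$ with $\alpha\ne0$, $G>0$ and $|u|=1$. There are $N$ and $C$ such that any two systems in this set satisfy

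$$|\mathbf I-\mathbf I'|\le C\max_{1\le n\le N}|\Delta_n-\Delta_n'|. \tag{21}$$

Degenerate levels and equal mode frequencies are allowed.

*Proof.* Otherwise, for every $N$ there is a pair with

$$|\mathbf I_N-\mathbf I_N'|>N\max_{n\le N}|\Delta_n-\Delta_n'|.$$

For each system take $c=-E_0$, so that its levels are the $\Delta_n$. These constants are bounded. Put $\delta_N=|(\mathbf I_N,c_N)-(\mathbf I_N',c_N')|>0$ and, for the $N$-th pair,

$$\Lambda_N(\varphi)=\delta_N^{-1}\sum_n\big[\varphi(\Delta_n)-\varphi(\Delta_n')\big].$$

If $\varphi$ is smooth with compact support, only a bounded range of $n$ contributes, so $\Lambda_N(\varphi)=O(1/N)$. By Lemma 3, $|\Lambda_N(\varphi)|\le\|\varphi\|$ uniformly in $N$. Density then gives $\Lambda_N(\varphi)\to0$ for every Schwartz function. Choosing $\varphi(E)=e^{-tE}$ for $E\ge0$, we get

$$\delta_N^{-1}\big(Z_N(t)-Z_N'(t)\big)\to0\qquad(t>0). \tag{22}$$

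Pass to a subsequence along which both sets of parameters converge. Since $\delta_N$ is bounded, the two limits have the same $Z$. They therefore have the same $(\mathbf I,c)$, and so $\delta_N\to0$.

Along a further subsequence, the normalized differences of $(\mathbf I,c)$ converge to a unit vector. By Lemma 1 and (22), the derivative of $Z(t)$ along this vector vanishes for all small $t$. The derivatives of all its series coefficients then vanish too. This contradicts the invertibility of the Jacobian of (19). ∎

We now return to the plane. Introduce the three energies $h=\hbar\omega$, $a=k\theta$ and $b=\eta/m$. For (2),

$$\mathcal J=\begin{pmatrix}0&a&h&0\\-a&0&0&h\\-h&0&0&b\\0&-h&-b&0\end{pmatrix},\qquad e=(1,0,0,0),\qquad \alpha=\frac{mg}{\sqrt k}.$$

Put $I_x=\mu_1$ and $I_y=\sigma_1-\mu_1$. Equation (6) gives

$$\Pi=|h^2-ab|,\qquad I_x=h^2+a^2,\qquad I_y=h^2+b^2. \tag{23}$$

These equal $\omega^2\hbar_0^2$, $\omega^2\hbar_x^2$ and $\omega^2\hbar_y^2$, where the three effective Planck constants are

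$$\hbar_0=\sqrt{|\hbar^2-\theta\eta|},\qquad \hbar_x=\sqrt{\hbar^2+mk\theta^2},\qquad \hbar_y=\sqrt{\hbar^2+\frac{\eta^2}{mk}}. \tag{24}$$

**Theorem 3 (the planar well).** Let $m,k,g>0$ and $\theta\eta\ne\hbar^2$. Two Hamiltonians (2) have the same transition energies if and only if they have the same values of

$$mg^2/\omega^2,\qquad \omega\hbar_0,\qquad \omega\hbar_x,\qquad \omega\hbar_y .$$

Moreover:

(a) If $\hbar$, $m$ and $k$ are known, the transition energies determine $g$, and they determine $(\theta,\eta)$ up to a common sign. On compact parameter sets, which may contain $\theta=\eta=0$, finitely many of them determine $g,\theta^2,\eta^2,\theta\eta$ with Lipschitz stability.

(b) Within the phase $\theta\eta<\hbar^2$, if $\eta\ne-mk\theta$, it is enough to know $\hbar$ and $m$. The transition energies then determine $k$ and $g$, and $(\theta,\eta)$ up to a common sign.

(c) Let $\theta\eta<\hbar^2$ and $\theta\ne0$. The transition energies are those of some model (2) with commuting positions, in an arbitrary uniform magnetic field, if and only if $\eta=-mk\theta$.

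(d) The transition energies are those of some model (2) with $\theta'=\eta'=0$ and arbitrary $\hbar',m',k',g'$ if and only if $\eta=-mk\theta$. In that case one may keep $m,k,g$, and the exact effective Planck constant is $\hbar'=\sqrt{\hbar^2+mk\theta^2}$.

*Proof.* The first statement follows from Theorem 1 and (23).

For (a), $\alpha$ gives $g$, and (23) gives

$$a^2=I_x-h^2,\qquad b^2=I_y-h^2,\qquad 2h^2ab=h^4+a^2b^2-\Pi^2 .$$

These are polynomials in $\mathbf I$, so Theorem 2 gives the stability. The common sign cannot be recovered, since (23) does not depend on it.

For (b), when $\theta\eta<\hbar^2$ we have

$$I_x-\Pi=a(a+b),\qquad I_y-\Pi=b(a+b),\qquad I_x+I_y-2\Pi=(a+b)^2. \tag{25}$$

In either phase,

$$I_xI_y-\Pi^2=h^2(a+b)^2. \tag{26}$$

So the spectrum decides whether $a+b=0$, which is the condition $\eta=-mk\theta$. If $a+b\ne0$, then

$$h^2=\frac{I_xI_y-\Pi^2}{I_x+I_y-2\Pi},\qquad (a,b)=\pm\frac{(I_x-\Pi,\ I_y-\Pi)}{\sqrt{I_x+I_y-2\Pi}}. \tag{27}$$

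Finally $k=mh^2/\hbar^2$, $\theta=a/k$, $\eta=mb$ and $g=\alpha\sqrt k/m$.

For (d), a model with $\theta'=\eta'=0$ has $I_x=I_y=\Pi$, so (26) forces $a+b=0$. Conversely, if $a+b=0$, the three constants (24) all equal $\sqrt{\hbar^2+mk\theta^2}$.

For (c), commuting positions in a uniform magnetic field correspond to $\theta'=0$ with $\eta'$ arbitrary. Such a model has $I_x=\Pi$. By (25) and $a\ne0$, this forces $a+b=0$. The converse follows from (d). ∎

Theorem 3 replaces the approximation (3). The combinations $\theta\eta$ and $mk\theta^2$, which are added together in (3), belong to different spectral invariants. Off the line $\eta=-mk\theta$, no single effective Planck constant reproduces the levels.

The hypotheses are needed for the following reasons.

- *Mirror.* Without it, the transition energies depend only on $\Pi$ and $\sigma_1$. For $\theta\eta<\hbar^2$ these are unchanged by $(h^2,a,b)\mapsto(h^2-ab,\,0,\,a+b)$. This is the equivalence found in [4]. The mirror adds the invariant $\mu_1$, which breaks it.
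- *Spring.* At $k=0$ the operator $y$ does not occur in the problem. Replacing it by $(y-\theta p_x/\hbar)/(1-\theta\eta/\hbar^2)$ turns (1) into the same algebra with $\theta=0$.
- *Gravity.* Theorem 1 fails at $\alpha=0$. For $d=2$ and $u=(1,0)$ the transition energies are $2\Omega_1n_1+\Omega_2n_2$, with integers $n_1,n_2\ge0$. They are unchanged by $(\Omega_1,\Omega_2)\mapsto(\Omega_2/2,\,2\Omega_1)$.
- *The phase in (b).* Replacing $\Pi$ by $-\Pi$ in (27) produces a system with $\theta\eta>\hbar^2$ and the same invariants.

## V. Outlook

The NC gravitational well without a spring has been treated by perturbation theory [2], by the WKB method [3] and through self-adjoint extensions [11]. The factor $|\hbar^2-\theta\eta|$ in (24) already appears in the density of states of [4]. Chowdhury [12] has recently separated NC sectors in a periodic background by $K$-theoretic gap labels. Our separation uses only the energy differences of one Hamiltonian.

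Inverse problems for perturbed oscillators have been studied on the half-line, using norming constants as well as levels [13], and without a wall, using the $\hbar$-dependent spectrum [14].

Several of our tools are borrowed. Separating the mean of a loop from its fluctuations follows Feynman and Kleinert [15]. The link between hard-wall oscillators and Gaussian survival probabilities was used by Majumdar and Sire [16]. The passage from injectivity to stability with finitely many data follows a known pattern in inverse problems [17]. The new steps are the triangular relations (16), with the positivity of (17), and the use of Lemma 3 to include the symmetric configurations.

The results have three limitations. The constants $N$ and $C$ in Theorem 2 come from compactness and are not explicit. We assume an ideal mirror and exclude the critical value $\theta\eta=\hbar^2$. Finally, reading the invariants as $\theta$ and $\eta$ requires the trap to be isotropic, as it is in (2), because by (5) a commutative anisotropic trap tilted against the mirror can have the same spectrum. Explicit bounds on $N$, and mirrors of finite height, are natural next problems.

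## References

[1] F. Zekavat, *Noncommutative simple harmonic oscillator in quantum gravitational well*, arXiv:1605.09373.

[2] O. Bertolami, J. G. Rosa, C. M. L. de Aragão, P. Castorina and D. Zappalà, *Noncommutative gravitational quantum well*, arXiv:hep-th/0505064.

[3] R. Banerjee, B. Dutta Roy and S. Samanta, *Remarks on the noncommutative gravitational quantum well*, arXiv:hep-th/0605277.

[4] V. P. Nair and A. P. Polychronakos, *Quantum mechanics on the noncommutative plane and sphere*, arXiv:hep-th/0011172.

[5] F. G. Scholtz, B. Chakraborty, J. Govaerts and S. Vaidya, *Spectrum of the non-commutative spherical well*, J. Phys. A 40 (2007) 14581.

[6] J. Williamson, Amer. J. Math. 58 (1936) 141.

[7] B. Simon, *Functional Integration and Quantum Physics*, Academic Press, 1979.

[8] S. N. Majumdar and A. Comtet, *Airy distribution function: from the area under a Brownian excursion to the maximal height of fluctuating interfaces*, arXiv:cond-mat/0409566.

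[9] H. Weyl, *The Classical Groups*, Princeton University Press, 1939.

[10] G. W. Schwarz, *Smooth functions invariant under the action of a compact Lie group*, Topology 14 (1975) 63.

[11] K. H. C. Castello-Branco and A. G. Martins, *Free-fall in a uniform gravitational field in non-commutative quantum mechanics*, arXiv:0803.0981.

[12] S. H. H. Chowdhury, *From Bopp shifts to toroidal shadows: K-theoretic gap labels in noncommutative quantum mechanics*, arXiv:2603.00524.

[13] D. Chelkak and E. Korotyaev, *The inverse problem for perturbed harmonic oscillator on the half-line with Dirichlet boundary conditions*, arXiv:math/0607813.

[14] V. Guillemin, A. Uribe and Z. Wang, *A semiclassical heat trace expansion for the perturbed harmonic oscillator*, arXiv:1107.2960.

[15] R. P. Feynman and H. Kleinert, Phys. Rev. A 34 (1986) 5080.

[16] S. N. Majumdar and C. Sire, Phys. Rev. Lett. 77 (1996) 1420.

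[17] G. S. Alberti and M. Santacesaria, *Infinite-dimensional inverse problems with finite measurements*, arXiv:1906.10028.
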